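\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newcommand{\rel}{\longrightarrow}
\newcommand{\rrel}{\longrightarrow^*}
\newcommand{\rb}{{[*]}}
\newcommand{\rd}{{\langle *\rangle}}
\newcommand{\f}{\varphi}
\newcommand{\sv}[1]{\llbracket #1\rrbracket}
\newcommand{\Lang}{\mathcal L}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\K}{\mathcal K}
\newcommand{\inp}{\operatorname{in}}
\newcommand{\out}{\operatorname{out}}
\newcommand{\muL}{\mu\text{-}\Lambda}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}

\begin{document}

\title{The Topological Mu-Calculus without Canonicity:\\
completeness and optimal model size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Baltag, Bezhanishvili and Fern\'andez-Duque proved that Kozen's fixed point axioms are complete over every canonical cofinal subframe logic above $\mathsf{wK4}$, with a non-elementary bound on the size of models. We remove the canonicity assumption, and obtain completeness for every class of spaces with the given modal logic. A consistent formula with $m$ modal subformulas has a model with $O(m^3 2^m)$ points, uniformly in the logic, and this is optimal up to a polynomial factor. Satisfiability over all topological spaces, and over $T_0$ spaces, is PSPACE-complete. We also axiomatize the $\mu$-calculus of connected spaces with the universal modality. Finally, the cofinal subframe assumption cannot be dropped: some canonical logic with the finite model property has an incomplete $\mu$-variant.
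\end{abstract}

\section{Introduction}

The modal $\mu$-calculus extends modal logic with fixed point operators. Kozen \cite{Kozen} proposed to axiomatize these by one axiom and one induction rule, and Walukiewicz \cite{Wal} proved the resulting system complete for the class of all Kripke frames. The same two principles can be added to any modal logic $\Lambda$, giving its \emph{$\mu$-variant} $\muL$. One would like to know when $\muL$ is complete, and how large its models have to be.

In topological semantics, $\Diamond$ is read as closure or as Cantor derivative. With the second reading, the modal logic of all spaces is $\mathsf{wK4}$, the logic of weakly transitive frames \cite{Esakia}. Fixed points then define notions, such as the perfect core, that the basic modal language cannot express.

The most general completeness theorem in this setting is due to Baltag, Bezhanishvili and Fern\'andez-Duque \cite{BBF}. It says that if $\Lambda\supseteq\mathsf{wK4}$ is a \emph{canonical} cofinal subframe logic, then $\muL$ and all its natural fragments are complete for finite $\Lambda$-frames. Without fixed points, no canonicity is needed for the finite model property (FMP), by results of Fine \cite{Fine85}, Zakharyaschev \cite{Zak} and Bezhanishvili, Ghilardi and Jibladze \cite{BGJ}. Moreover, the size bound in \cite{BBF} is a tower of exponentials whose height grows with the formula. That paper also leaves open the case of connected spaces.

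\medskip

We make four contributions. First, we prove completeness and FMP for the $\mu$-variants of \emph{all} cofinal subframe logics. In fact $\muL$ is complete for every class of spaces whose modal logic is $\Lambda$, which covers every class of topological spaces closed under subspaces. Second, we replace the tower by $(4m+2)^3\,2^m$, where $m$ is the number of modal subformulas, and show that the base $2$ cannot be lowered. The same analysis puts the topological $\mu$-calculus in PSPACE. Third, we treat the universal modality and connected spaces. Fourth, we refute the natural conjecture that $\muL$ is complete whenever $\Lambda$ has the FMP, even for canonical $\Lambda$.

Some special cases were known. Aceto et al.\ \cite{Aceto} proved PSPACE-completeness of the $\mu$-calculus over $\mathsf{K4}$, $\mathsf{K4D}$ and $\mathsf{S4}$ frames. Over the non-canonical logic $\mathsf{GL}$, fixed points can be eliminated \cite{AF}. Goldblatt and Hodkinson \cite{GH} handled connectedness for tangle logics over transitive frames. Section \ref{secConc} gives a fuller comparison.

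\medskip

\noindent\textbf{The structure of this paper} Section \ref{secSpaces} fixes terminology, and Section \ref{secMain} states the results. Section \ref{secInc} contains the counterexample. Section \ref{secLocal} shows how to evaluate fixed points one cluster at a time, and Section \ref{secFMP} deduces completeness. Section \ref{secSize} deals with size and complexity, and Section \ref{secConn} with connected spaces. Section \ref{secConc} concludes.

\section{Derivative spaces and frames}\label{secSpaces}

A \emph{derivative space} is a set $X$ with an operator $d$ on $\mathcal P(X)$ that preserves finite unions (including the empty one) and satisfies $ddY\subseteq Y\cup dY$. A topological space is regarded as a derivative space via its Cantor derivative; the closure operator gives another example. A \emph{d-morphism} is a map $\pi$ between derivative spaces such that $\pi^{-1}$ commutes with $d$. A set $U$ is \emph{open} if $U\cap d(X\setminus U)=\varnothing$. In this case $U$ is a derivative space under $Y\mapsto U\cap dY$, and the inclusion of $U$ in $X$ is a d-morphism.

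\medskip

\noindent\textbf{Frames} All our \emph{frames} $(X,\rel)$ are weakly transitive: the reflexive closure $\rrel$ of $\rel$ is transitive. We say that $x$ \emph{sees} $y$ if $x\rel y$, and \emph{reaches} $y$ if $x\rrel y$. A frame is a derivative space whose operator sends $Y$ to the set $\Diamond Y$ of points seeing some point of $Y$. We put $\rd Y:=Y\cup\Diamond Y$. The open sets are those closed under successors, and the d-morphisms between frames are the usual p-morphisms. A subset $S$, or the subframe it induces, is \emph{cofinal} if every successor of a point of $S$ lies in $\rd S$. Open sets are cofinal, and a cofinal subset of a cofinal subframe is cofinal.

Finite irreflexive frames are the same as finite topological spaces. Any frame is a p-morphic image of an irreflexive one, obtained by replacing each reflexive point by two points that see each other \cite[Secs.~II, V]{BBF}.

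\medskip

\noindent\textbf{Clusters} A \emph{cluster} is an equivalence class of mutual reachability. For distinct clusters, we write $C<D$ if the points of $C$ reach those of $D$. The maximal clusters are called \emph{final}. A point of $C$ sees all other points of $C$ and all points of every $D>C$. In particular, a finite cluster is determined up to isomorphism by its numbers of reflexive and of irreflexive points.

\medskip

\noindent\textbf{General frames} A \emph{general frame} $(X,\rel,\A)$ is a frame with a Boolean algebra $\A\subseteq\mathcal P(X)$ closed under $\Diamond$. The members of $\A$ are called \emph{admissible}. Valuations and validity on a general frame refer only to admissible sets.

\section{Mu-calculus over cofinal subframe logics: main results}\label{secMain}

\noindent\textbf{Syntax and semantics} The language $\Lang_\mu$ is given by
\[\f::=\top\mid x\mid\neg\f\mid\f\wedge\f\mid\Diamond\f\mid\nu x.\f,\]
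where in $\nu x.\f$ all free occurrences of $x$ in $\f$ are \emph{positive}, i.e.\ under an even number of negations. Besides the usual abbreviations, we write $\rd\f:=\f\vee\Diamond\f$ and $\rb\f:=\f\wedge\Box\f$. Bound variables may be renamed, and substitution avoids capture. In a derivative space, $\Diamond$ denotes $d$ and $\nu$ denotes the greatest fixed point. If a valuation is pulled back along a d-morphism, then so are the truth sets of all formulas \cite[Sec.~V]{BBF}.

A \emph{natural sublanguage} is a set $\Lang\subseteq\Lang_\mu$ that contains $\top$ and the variables, and is closed under $\neg,\wedge,\Diamond$, subformulas and substitution.\footnote{Closure under subformulas is implicit in \cite{BBF}.} Formulas without $\nu$ are \emph{basic}. The \emph{modal logic} of a class of spaces is the set of basic formulas valid on it.

A formula is \emph{clean} if no variable is both free and bound in it, and each bound variable $y$ has a unique binding subformula $\nu y.\theta_y$. Renaming makes any formula clean without changing its length. Its \emph{modal subformulas} are the subformulas of the form $\Diamond\psi$.

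\medskip

\noindent\textbf{Logics} Throughout, $\Lambda$ is a normal modal logic containing $\mathsf{wK4}=\mathsf K+(\Diamond\Diamond p\Rightarrow p\vee\Diamond p)$. The system $\muL$ has all substitution instances of theorems of $\Lambda$, modus ponens, necessitation, and:
\begin{itemize}
\item the \textbf{Fixed Point Axiom} $\nu x.\theta\Rightarrow\theta(\nu x.\theta)$;
\item the \textbf{Induction Rule}, which derives $\chi\Rightarrow\nu x.\theta$ from $\chi\Rightarrow\theta(\chi)$.
\end{itemize}
In $\muL^\Lang$, only formulas of $\Lang$ may occur in derivations. These systems are sound for \emph{$\Lambda$-spaces}, the derivative spaces validating $\Lambda$ \cite[Sec.~III]{BBF}.

For a basic formula $\alpha$ and a fresh variable $s$, define $\alpha^s$ by $(\Diamond\beta)^s:=\Diamond(s\wedge\beta^s)$, leaving variables and Booleans unchanged. At points satisfying $s$, this formula evaluates $\alpha$ in the subspace defined by $s$.

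\begin{definition}\label{defCSF}
$\Lambda$ is a \emph{cofinal subframe logic} if, for every $\alpha\in\Lambda$, it contains $(s\wedge\rb\rd s)\Rightarrow\alpha^s$.
\end{definition}

This is the usual notion \cite{Zak,BGJ} in syntactic form. If $s$ denotes a cofinal set, the antecedent holds throughout that set. Hence the frames of such a logic are closed under cofinal subframes. Conversely, on any frame the antecedent defines a cofinal set, which is open in the subframe defined by $s$. So the modal logic of any class of frames closed under cofinal subframes satisfies the definition. This includes all the logics of \cite{BBF}, as well as non-canonical ones such as $\mathsf{GL}$ and $\mathsf{Grz}$.

\begin{thm}[Completeness and small models]\label{main}
Let $\Lambda$ be a cofinal subframe logic and $\Lang$ a natural sublanguage. For a clean $\f\in\Lang$ with $m$ modal subformulas, the following are equivalent:
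\begin{enumerate}
\item $\f$ is consistent in $\muL^\Lang$;
\item $\f$ is satisfiable on a $\Lambda$-frame with at most $(4m+2)^3\,2^m$ points.
\end{enumerate}
If $\mathfrak K$ is any class of derivative spaces whose modal logic is $\Lambda$, they are also equivalent to:
\begin{enumerate}\setcounter{enumi}{2}
\item $\f$ is satisfiable on some space in $\mathfrak K$.
\end{enumerate}
\end{thm}

If a class of topological spaces is closed under subspaces and validates $\alpha$, then it validates $s\Rightarrow\alpha^s$. This gives the following, which contains the results of \cite{BBF} on $T_0$ and $T_D$ spaces.

\begin{cor}
If a class of topological spaces is closed under subspaces and has modal logic $\Lambda$, then $\muL$ is sound and complete for it.
\end{cor}

The bound in Theorem \ref{main} is tight up to a polynomial factor.

\begin{thm}[Optimality]\label{optimal}
There is a cofinal subframe logic $\Lambda$ such that, for infinitely many $m$, some $\Lambda$-consistent basic formula with $m$ modal subformulas is not satisfiable on any $\Lambda$-frame with fewer than $2^m/(4m^5)$ points.
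\end{thm}

\begin{thm}[Complexity]\label{complexity}\
\begin{enumerate}
\item Satisfiability of $\Lang_\mu$-formulas is PSPACE-complete over all topological spaces, and also over $T_0$ spaces.
\item For every finitely axiomatizable cofinal subframe logic $\Lambda$, consistency in $\muL$ is in NEXPTIME.
\end{enumerate}
\end{thm}

Next, add the universal modality $\forall$ to $\Lang_\mu$, with no restriction on its use inside fixed points. The system $\muL.\mathsf U$ consists of $\muL$ in this language, the $\mathsf{S5}$ axioms and necessitation for $\forall$, and $\forall\f\Rightarrow\Box\f$. The system $\muL.\mathsf{UC}$ adds Shehtman's scheme \cite{Sheh}
\[\mathsf C:\quad\forall(\rb\f\vee\rb\neg\f)\Rightarrow(\forall\f\vee\forall\neg\f).\]
This says that the space is \emph{connected}: it has no partition into two nonempty open sets.

\begin{thm}[Connected spaces]\label{connected}
Let $\Lambda$ be a cofinal subframe logic. Then $\muL.\mathsf U$ is sound and complete for finite $\Lambda$-frames, and $\muL.\mathsf{UC}$ for finite connected $\Lambda$-frames. The system $\mu\text{-}\mathsf{wK4.UC}$ is sound and complete for connected topological spaces.
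\end{thm}

Our last result shows that the remaining hypothesis on $\Lambda$ cannot be replaced by canonicity and the FMP.

\begin{thm}[Incompleteness]\label{incomplete}
There is a canonical logic $\Lambda_\dagger\supseteq\mathsf{K4}$ with the FMP such that $\mu\text{-}\Lambda_\dagger$ is incomplete for the class of all $\Lambda_\dagger$-spaces.
\end{thm}

We prove this first. The later sections do not depend on it.

\section{Incompleteness beyond cofinal subframe logics}\label{secInc}

In this section frames are transitive. A \emph{dead end} is a point with no successors. For $i\geq1$, put
\begin{gather*}
\kappa:=\Diamond\Box\bot\wedge\Diamond\neg\rd\Box\bot,\\
\kappa_i:=\kappa\wedge\neg\Diamond^{i+1}\Box\bot,\qquad\gamma_i:=\Diamond\kappa_i,\\
\Lambda_\dagger:=\mathsf{K4}+\{\gamma_i\Rightarrow\Diamond\gamma_{i+1}:i\geq1\}.
\end{gather*}
Call a point satisfying $\kappa$ a \emph{fork}. The \emph{height} of a point that sees a dead end is the supremum of the lengths of its paths to dead ends. Thus $\kappa_i$ defines the forks of height at most $i$. Since the new axioms contain no variables, $\Lambda_\dagger$ is canonical. Theorem \ref{incomplete} follows from the next two lemmas.

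\begin{lemma}
The formula $\zeta:=\gamma_1\Rightarrow\nu x.\Diamond(x\wedge\Diamond\Box\bot)$ is valid on all $\Lambda_\dagger$-spaces, but is not provable in $\mu\text{-}\Lambda_\dagger$.
\end{lemma}

\begin{proof}
In a $\Lambda_\dagger$-space, let $Y:=\bigcup_i\|\gamma_i\|$. The new axioms give $Y\subseteq dY$, and $\mathsf{K4}$ gives $Y\subseteq\|\Diamond\Box\bot\|$. So $Y$ is contained in the greatest fixed point, and $\zeta$ is valid.

Let $G_n$ have a reflexive point $r$ and irreflexive points $a_i,c_i,x_i$ for $1\leq i\leq n$. Its relation is the transitive closure of $r\rel r$ and
\begin{gather*}
a_{i+1}\rel a_i,\qquad c_i\rel a_i,\qquad c_i\rel r,\\
x_i\rel c_i,\qquad x_i\rel x_{i+1}.
\end{gather*}
The forks are the $c_i$, of height $i$, and the $x_i$, of height above $n$. So for $i\leq n$, $\gamma_i$ holds exactly at $x_1,\dots,x_i$, and $G_n$ validates the axioms with $i<n$. There is no infinite path of points seeing a dead end, so $\zeta$ fails at $x_1$. A derivation depends on only finitely many of the axioms, so its conclusion is valid on $G_n$ for large $n$. Hence $\zeta$ has no derivation.
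\end{proof}

\begin{lemma}
$\Lambda_\dagger$ has the FMP.
\end{lemma}

\begin{proof}
Let the basic formula $\alpha$ be satisfied in the canonical model of $\Lambda_\dagger$. Call a point of this model \emph{active} if it satisfies some $\gamma_i$. An active point starts an infinite path of active points, so it has infinite height. Hence a fork of finite height sees no fork.

Let $\Phi$ consist of the subformulas of $\alpha$ and $\kappa$. The \emph{type} of a point is the set of members of $\Phi$ true at it. A \emph{$(t,k)$-model} is a rooted transitive model whose root has type $t$, is a fork of finite height $k$, and sees no fork.

If $k>|\Phi|$ and a $(t,k)$-model exists, then so does a $(t,k+1)$-model. Indeed, take a path of length $k$ from the root to a dead end. A formula can be true at $u$ and at no successor of $u$ for at most one $u$ on this path. So for some $u$ on the path other than the root, every member of $\Phi$ true at $u$ is true at a successor of $u$. This $u$ is irreflexive, as the height is finite. Add an irreflexive copy of $u$ that sees $u$ and its successors, and is seen by the predecessors of $u$. The copy has the type of $u$, no other type changes, and the height of the root grows by exactly one.

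There are finitely many types. So we can fix $J\geq1$ such that a $(t,J)$-model exists whenever a $(t,k)$-model exists for some $k>J$.

Now delete from the canonical model each fork $z$ of finite height above $J$. In its place put a fresh $(t,J)$-model $N_z$, where $t$ is the type of $z$, and let the predecessors of $z$ see all of $N_z$. For $\Diamond\psi\in\Phi$, the formula $\psi$ holds somewhere in $N_z$ iff it held at a point reached by $z$. So types are unchanged, and $\alpha$ is still satisfied.

Active points are not deleted and keep their infinite height. The other surviving points generate the same submodels as before. Thus every fork now has height at most $J$ or infinite height. For $i<J$ the truth set of $\gamma_i$ is unchanged, while $\gamma_J$ holds exactly at the formerly active points. Therefore
\begin{equation}\label{eqJ}
\gamma_i\Rightarrow\Diamond\gamma_{i+1}\ \ (i<J),\qquad\gamma_J\Rightarrow\Diamond\gamma_J
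\end{equation}
hold everywhere.

Take a transitive filtration \cite{CZ} through the subformulas of $\alpha$ and of \eqref{eqJ}. The quotient map preserves edges and dead ends, so each fork of the filtration either satisfies $\kappa_J$ or has infinite height. Hence $\gamma_i$ is equivalent to $\gamma_J$ there for all $i\geq J$. By \eqref{eqJ}, this finite model of $\alpha$ is based on a $\Lambda_\dagger$-frame.
\end{proof}

\section{Local evaluation of fixed points}\label{secLocal}

In a canonical model, fixed point formulas need not denote the true fixed points. They do denote fixed points among the definable sets, as in the admissible semantics of \cite{AKM}.

\begin{definition}
A general frame is \emph{$\Lang$-closed} if a value $\|\theta\|_a\in\A$ can be defined for each $\theta\in\Lang$ and each assignment $a$ of admissible sets to variables, by the usual clauses for variables, Booleans and $\Diamond$, and the clause: $\|\nu y.\theta\|_a$ is the largest $B\in\A$ with $B\subseteq\|\theta\|_{a[y:=B]}$.
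\end{definition}

For $\A=\mathcal P(X)$ this is the standard semantics.

\begin{lemma}\label{canonical}
Every $\muL^\Lang$-consistent formula has a nonempty value on some $\Lang$-closed general frame validating $\Lambda$.
\end{lemma}

\begin{proof}
Take the maximal consistent sets of $\Lang$-formulas with the canonical relation. This is weakly transitive because the $\mathsf{wK4}$ axiom is Sahlqvist. Let $\A$ consist of the sets $\widehat\chi:=\{T:\chi\in T\}$. Then $\widehat\chi\subseteq\widehat{\chi'}$ iff $\chi\Rightarrow\chi'$ is provable.

By induction on $\theta(\overline x)$, its value under $x_i\mapsto\widehat{\chi_i}$ exists and equals $\widehat{\theta(\overline\chi)}$. In the case of $\nu$, the Fixed Point Axiom says that this set satisfies the required inclusion. The Induction Rule says that it contains every admissible set that does. The other cases are standard, and the lemma follows.
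\end{proof}

\begin{lemma}[Locality]\label{locality}
Let $U$ be an admissible open set of an $\Lang$-closed general frame, and let $\theta\in\Lang$. Suppose that $a(x)\cap U\subseteq a'(x)$ whenever $x$ has a positive free occurrence in $\theta$, and $a'(x)\cap U\subseteq a(x)$ whenever it has a negative one. Then $\|\theta\|_a\cap U\subseteq\|\theta\|_{a'}$.
\end{lemma}

\begin{proof}
Use induction on the formula. Negation exchanges $a$ and $a'$, and the case of $\Diamond$ uses that $U$ is open. For $B=\|\nu y.\theta\|_a$, the induction hypothesis gives
\[B\cap U\subseteq\|\theta\|_{a[y:=B]}\cap U\subseteq\|\theta\|_{a'[y:=B\cap U]},\]
so $B\cap U\subseteq\|\nu y.\theta\|_{a'}$.
\end{proof}

In particular, assignments that agree on $U$ give values that agree on $U$. Taking $U=X$ gives monotonicity, and so $\|\nu y.\theta\|_a$ is a fixed point by the Knaster--Tarski argument.

\medskip

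\noindent\textbf{Standard values} Fix a clean $\f\in\Lang$, let $M$ be its set of modal subformulas, and put $m:=|M|$. A valuation of the free variables of $\f$ extends uniquely to a \emph{standard assignment} $a$ on all its variables, satisfying $a(y)=\|\nu y.\theta_y\|_a$ for bound $y$. This is defined by recursion from the outermost binders inwards. For a subformula $\psi$ we put $\sv\psi:=\|\psi\|_a$. Note that $\sv y=\sv{\nu y.\theta_y}=\sv{\theta_y}$.

\medskip

\noindent\textbf{Tiles} A \emph{tile} $\tau$ consists of a finite cluster $C$, a valuation on $C$ of the free variables of $\f$, and an \emph{input} $\inp(\tau)\subseteq M$. The input lists the diamonds that are assumed to have a witness above $C$. For an assignment $b$ on $C$, the value $\|\psi\|^\tau_b\subseteq C$ of a subformula is defined as on the frame $C$, with one exception: $\|\Diamond\psi\|^\tau_b:=C$ if $\Diamond\psi\in\inp(\tau)$. Standard values $\sv\psi^\tau$ are defined as above. The \emph{output} is
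\[\out(\tau):=\inp(\tau)\cup\{\Diamond\psi\in M:\sv\psi^\tau\neq\varnothing\}.\]

\begin{lemma}[Local Truth Lemma]\label{localtruth}
Consider an $\Lang$-closed general frame with a valuation. Let $U'\subseteq U$ be admissible open sets, and $E:=U\setminus U'$. Let $\tau$ be a tile on $C$, and $\pi\colon E\to C$ a surjective p-morphism from the subframe $E$, with admissible fibres. Assume that:
\begin{enumerate}
\item $\sv p\cap E=\pi^{-1}\sv p^\tau$ for all free variables $p$ of $\f$;
\item for $\Diamond\psi\in M$, the set $\Diamond(\sv\psi\cap U')$ contains $E$ if $\Diamond\psi\in\inp(\tau)$, and is disjoint from $E$ otherwise.
\end{enumerate}
Then $\sv\psi\cap E=\pi^{-1}\sv\psi^\tau$ for all subformulas $\psi$ of $\f$.
\end{lemma}

\begin{proof}
Lift each assignment $b$ on $C$ by putting $\tilde b(x):=(\sv x\cap U')\cup\pi^{-1}b(x)$. We claim that, for all $b$,
\begin{equation}\label{eqLift}
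\|\psi\|_{\tilde b}\cap U=(\sv\psi\cap U')\cup\pi^{-1}\|\psi\|^\tau_b.
\end{equation}
On $U'$ this holds by Locality. On $E$ we use induction on $\psi$. Variables and Booleans are immediate.

\emph{Case $\Diamond\psi$.} All successors of a point $x\in E$ lie in $U$. By the induction hypothesis, $x\in\|\Diamond\psi\|_{\tilde b}$ iff $x$ lies in $\Diamond(\sv\psi\cap U')$ or in $\Diamond\pi^{-1}\|\psi\|_b^\tau$. By assumption 2), and since $\pi$ is a p-morphism, this means that $\pi(x)\in\|\Diamond\psi\|^\tau_b$.

\emph{Case $\nu y.\theta$.} For $Y\subseteq C$, put
\[\widetilde Y:=(\sv y\cap U')\cup\pi^{-1}Y,\qquad F(Y):=\|\theta\|^\tau_{b[y:=Y]}.\]
As $\sv\theta=\sv y$, the induction hypothesis says that
\[\|\theta\|_{\tilde b[y:=\widetilde Y]}\cap U=\widetilde{F(Y)}.\]
Let $Y_0$ be the greatest fixed point of $F$, and $B:=\|\nu y.\theta\|_{\tilde b}$. Taking $Y=Y_0$ shows that $\widetilde{Y_0}\subseteq B$.

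For the converse, let $Y:=\pi(B\cap E)$. Since $B\cap U'=\sv y\cap U'$, we have $B\cap U\subseteq\widetilde Y$. Locality gives
\[B\cap U\subseteq\|\theta\|_{\tilde b[y:=B]}\cap U\subseteq\|\theta\|_{\tilde b[y:=\widetilde Y]}\cap U=\widetilde{F(Y)}.\]
Hence $Y\subseteq F(Y)$, so $Y\subseteq Y_0$. Thus $B\cap E=\pi^{-1}Y_0$, which proves \eqref{eqLift}.

Now let $b$ be the standard assignment of $\tau$. We check that $\tilde b(x)=\sv x\cap U$ for every variable $x$. For free variables this is assumption 1). If it holds for the variables free in $\nu y.\theta_y$, then Locality and \eqref{eqLift} give $\sv y\cap U=\|\nu y.\theta_y\|_{\tilde b}\cap U=\tilde b(y)$. The lemma follows by one more use of Locality and \eqref{eqLift}.
\end{proof}

Suppose that each cluster $C$ of a finite frame carries a tile $\tau_C$. We abbreviate its input and output by $\inp(C)$ and $\out(C)$. The tiles are \emph{coherent} if $\inp(C)=\bigcup_{D>C}\out(D)$ for all $C$. By induction from the top, this is equivalent to requiring, for all $C$,
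\begin{equation}\label{eqCoh}
\inp(C)=\{\Diamond\psi\in M:\sv\psi^{\tau_D}\neq\varnothing\text{ for some }D>C\}.
\end{equation}
Every valuation on a finite frame determines a unique coherent family, with inputs computed from the top down.

\begin{cor}[Gluing]\label{gluing}
Given coherent tiles on a finite frame, take the union of their valuations. In the resulting model, $\sv\psi\cap C=\sv\psi^{\tau_C}$ for all subformulas $\psi$ and clusters $C$.
\end{cor}

\begin{proof}
Use induction from the top. Apply Lemma \ref{localtruth} with $U$ the set of points reached from $C$, with $U'=U\setminus C$, and with $\pi$ the identity. Assumption 2) follows from \eqref{eqCoh} and the induction hypothesis.
\end{proof}

\section{Proof of completeness and FMP}\label{secFMP}

\noindent\textbf{Plan of the Proof} Without canonicity, the frame underlying Lemma \ref{canonical} need not validate $\Lambda$, so we cannot pass to arbitrary cofinal subframes. We can, however, pass to \emph{admissible} ones. We construct one that maps onto a finite frame, in such a way that the preimage of each cluster is a difference of two admissible open sets. The Local Truth Lemma then applies to every cluster.

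\medskip

\noindent\textbf{Charts} Fix a general frame $(X,\rel,\A)$ and a finite $\B\subseteq\A$. A \emph{chart} is a p-morphism $\pi$ from a subframe $S\subseteq X$ onto a finite frame $G$ such that:
\begin{itemize}
\item[(C1)] each fibre is admissible, and is contained in or disjoint from each $B\in\B$;
\item[(C2)] for each cluster $C$ of $G$, there are admissible open sets $U'\subseteq U$ with $\pi^{-1}C=U\setminus U'$.
\end{itemize}
We allow the empty chart. To specify a p-morphism on $S$, it suffices to partition $S$ into nonempty \emph{cells} so that, for any cells $H,H'$, the cell $H$ is contained in or disjoint from $\Diamond H'$. The quotient, in which $H\rel H'$ iff $H\subseteq\Diamond H'$, is weakly transitive because its paths lift to $S$.

\begin{lemma}[Extension Lemma]\label{extension}
Let $O\subseteq O'$ be admissible open sets, and $Z:=O'\setminus O$. Every chart with domain $S\subseteq O$ extends to a chart with domain $S\cup N$, where $N\subseteq Z\subseteq\rd N$ and $O\cup N$ is open.
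\end{lemma}

\begin{proof}
Partition $Z$ according to membership in the sets $B\in\B$ and in the sets $\Diamond H$, for $H$ an old cell. Split each part $P$ into $P\cap\Diamond P$ and $P\setminus\Diamond P$, and let $\mathcal Q$ be the resulting partition. For $x\in Z$ and $\Gamma\subseteq\mathcal Q$, put
\begin{align*}
t(x)&:=\{Q\in\mathcal Q:x\in\rd Q\},\\
E_\Gamma&:=Z\setminus\rd\{y\in Z:t(y)\neq\Gamma\}.
\end{align*}
The sets $E_\Gamma$ are admissible and pairwise disjoint, and each $O\cup E_\Gamma$ is open. Let $N$ be the union of the $E_\Gamma$. Along $\rrel$, the set $t(x)$ can only shrink. Given $x\in Z$, choose $y\in Z$ reached by $x$ with $t(y)$ minimal. Then $y\in E_{t(y)}$, so $Z\subseteq\rd N$.

The new cells are the sets $E_\Gamma\cap Q$ with $E_\Gamma\neq\varnothing$ and $Q\in\Gamma$. They cover $N$. Since $O\cup E_\Gamma$ is open,
\begin{equation}\label{eqReach}
E_\Gamma\subseteq\rd(E_\Gamma\cap Q)\quad\text{for all }Q\in\Gamma,
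\end{equation}
so they are nonempty. We check the condition on pairs $H,H'$ that involve a new cell.

If $H$ is old and $H'$ is new, or they lie in different sets $E_\Gamma$, then $H\cap\Diamond H'=\varnothing$ by openness. If $H$ is new and $H'$ is old, the condition was built into the partition. If they are distinct cells of the same $E_\Gamma$, then $H\subseteq\Diamond H'$ by \eqref{eqReach}.

It remains to consider $H=H'=E_\Gamma\cap Q$. If $Q=P\setminus\Diamond P$, then $H\cap\Diamond H=\varnothing$. If $Q=P\cap\Diamond P$, each $x\in H$ sees some $y\in P$, and $y\in E_\Gamma$. By \eqref{eqReach}, $y\in Q\cup\Diamond Q\subseteq\Diamond P$. So $y\in H$, and $H\subseteq\Diamond H$.

We thus have a p-morphism satisfying (C1). The old clusters are unchanged. The preimages of the new ones are the nonempty sets $E_\Gamma=(O\cup E_\Gamma)\setminus O$, which gives (C2).
\end{proof}

Call a general frame \emph{connected} if it has no partition into two nonempty admissible open sets. Connectedness will be needed only in Section \ref{secConn}.

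\begin{prop}\label{chart}
There is a chart $\pi\colon S\to G$ such that
\begin{equation}\label{eqDense}
B\subseteq\rd(B\cap S)\quad\text{for all }B\in\B,
\end{equation}
and such that $G$ is connected if the general frame is.
\end{prop}

\begin{proof}
Apply Lemma \ref{extension} to the empty chart and $\varnothing\subseteq X$. This gives a chart from an admissible open set $O_0$, with $\rd O_0=X$, onto a frame $G_0$. Let $\mathcal C$ consist of the sets $\rd B$ for $B\in\B$, and $\rd\pi^{-1}D$ for clusters $D$ of $G_0$. Write $\mathcal C(x)$ for the family of members of $\mathcal C$ containing $x$. If $x\rrel y$ then $\mathcal C(y)\subseteq\mathcal C(x)$. Hence
\[O_{k+1}:=O_0\cup\{x:|\mathcal C(x)|\leq k\}\qquad(0\leq k\leq|\mathcal C|)\]
defines an increasing chain of admissible open sets ending in $X$. Apply the lemma to each inclusion $O_k\subseteq O_{k+1}$ in turn, adding a set $N_k$ to the domain. Let $\pi\colon S\to G$ be the result.

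Each $x\in O_{k+1}\setminus O_k$ reaches some $y\in N_k$. Then $\mathcal C(y)=\mathcal C(x)$, since both have $k$ elements. If $x\in B\in\B$, it follows that $y$ reaches some $z\in B$, and $z$ lies in the open set $O_k\cup N_k$. So $z\in S$ or $z\in O_k$. As $O_0\subseteq S$, induction on $k$ gives \eqref{eqDense}.

Suppose that $G$ is partitioned into nonempty open sets $G_1,G_2$. Let $K_i$ be the union of the sets $\rd\pi^{-1}D$ over clusters $D\subseteq G_0\cap G_i$. As $\rd O_0=X$, the sets $K_1,K_2$ are nonempty and cover $X$. No point of $S$ lies in both, since its image would reach both $G_1$ and $G_2$. Every $x\in X$ has $\mathcal C(x)=\mathcal C(y)$ for some $y\in S$, so $K_1\cap K_2=\varnothing$. Both sets are admissible and have open complements. So the general frame is not connected.
\end{proof}

\begin{prop}[Finite Model Property]\label{fmp}
Let an $\Lang$-closed general frame validate the cofinal subframe logic $\Lambda$, and fix a valuation on it. There is a model on a finite $\Lambda$-frame $G$ in which the same subformulas of $\f$ have nonempty standard values. If the general frame is connected, so is $G$.
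\end{prop}

\begin{proof}
Let $\B$ consist of $X$ and the sets $\sv\psi$ for all subformulas $\psi$. Take the chart of Proposition \ref{chart}.

Let $\alpha\in\Lambda$. Any valuation on $G$ pulls back to admissible subsets of $S$. Interpret $s$ as $S$. By \eqref{eqDense} we have $\rd S=X$, so $\alpha^s$ holds throughout $S$ by Definition \ref{defCSF}. Thus $\alpha$ holds in the subframe $S$ under the pulled-back valuation, and hence in $G$. So $G$ is a $\Lambda$-frame.

Put $\ell(\psi):=\pi(\sv\psi\cap S)$. By (C1), $\pi^{-1}\ell(\psi)=\sv\psi\cap S$. Give each cluster $C$ of $G$ the tile $\tau_C$ with valuation $p\mapsto\ell(p)\cap C$ and input
\[\inp(C):=\{\Diamond\psi\in M:\ell(\psi)\text{ meets some }D>C\}.\]
Write $E:=\pi^{-1}C=U\setminus U'$ as in (C2). We verify assumption 2) of Lemma \ref{localtruth}.

If $\Diamond\psi\in\inp(C)$, each $x\in E$ sees some $z\in\sv\psi\cap S$ with $\pi(z)\notin C$. Then $z\in U\setminus E=U'$. Conversely, suppose that some $x\in E$ sees $z\in\sv\psi\cap U'$. By \eqref{eqDense}, $z$ reaches some $z'\in\sv\psi\cap S$, and $z'\in U'$ because $U'$ is open. So $x\rel z'$ and $\pi(z')\notin C$, whence $\Diamond\psi\in\inp(C)$.

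Lemma \ref{localtruth} now gives $\ell(\psi)\cap C=\sv\psi^{\tau_C}$. So the tiles satisfy \eqref{eqCoh}. By Gluing, $\ell(\psi)$ is the standard value of $\psi$ in $G$. By \eqref{eqDense}, it is nonempty iff $\sv\psi$ is.
\end{proof}

Together with Lemma \ref{canonical}, this shows that $\muL^\Lang$ is complete for finite $\Lambda$-frames. To pass to other classes of spaces, we use Jankov--Fine formulas (see \cite{CZ}).

\begin{lemma}\label{jankov}
Let $\Lambda$ be the modal logic of a class $\mathfrak K$ of derivative spaces. Let $G$ be a finite $\Lambda$-frame with a point $r$ reaching all others. Then $G$ is a d-morphic image of an open subspace of a member of $\mathfrak K$.
\end{lemma}

\begin{proof}
Take variables $p_g$ for $g\in G$. Let $\delta$ say that exactly one $p_g$ holds, that $p_g\Rightarrow\Diamond p_h$ whenever $g\rel h$, and that $p_g\Rightarrow\neg\Diamond p_h$ for all other pairs. The formula $p_r\wedge\rb\delta$ is satisfiable on $G$, and hence on some space in $\mathfrak K$. On the open set $\|\rb\delta\|$, send each point to the $g$ for which it satisfies $p_g$. By $\delta$, taking preimages commutes with the derivative on singletons, and so on all subsets of $G$. The image contains $r$, and therefore all its successors.
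\end{proof}

Since d-morphisms, including open inclusions, preserve truth, this proves that 2) implies 3) in Theorem \ref{main}. Both 2) and 3) imply 1) by soundness. Only the size bound remains.

\section{Optimal model size and complexity}\label{secSize}

We shrink a finite model in three steps: we thin out its clusters, select few of them, and merge the final clusters that cofinality obliges us to keep.

The first step uses the evaluation game of a finite model \cite{Venema}. Its positions are triples $(\psi,w,P)$, meaning that player $P\in\{0,1\}$ asserts the subformula $\psi$ at $w$. At $(\Diamond\psi,w,P)$, player $P$ chooses a successor $v$ of $w$ and moves to $(\psi,v,P)$. No other move changes the point. Infinite plays are decided by a parity condition that depends only on the formulas and players. We need two standard facts. First, $P$ wins from $(\psi,w,P)$ if $w\in\sv\psi$, and the opponent wins otherwise. Second, each player's winning positions can be linearly ordered so that always moving to the least available winning position is a winning strategy. (Order them by signature, or progress measure \cite{SE,Jur}, breaking ties arbitrarily.)

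\begin{lemma}[Small clusters]\label{thin}
Let $w$ be a point of a finite model. There is a submodel containing $w$ that keeps between $1$ and $4m+1$ points of each cluster, and whose standard values are the restrictions of the original ones.
\end{lemma}

\begin{proof}
Keep one point of each cluster $C$, choosing $w$ in its own cluster. For each $\Diamond\psi\in M$ and each player $P$, also keep the two points $v\in C\cap\sv\psi$ for which $(\psi,v,P)$ is least in $P$'s order. If there are fewer than two such points, keep them all.

Suppose that $P$'s strategy moves from a winning position $(\Diamond\psi,x,P)$ to $(\psi,v,P)$, with $v$ in the cluster $C$. The point $x$ sees every point of $C$, except possibly itself. So $v$ is the least or second least choice in $C$, and it was kept. Thus each player's winning strategy can still be followed in the submodel, where the opponent has no new moves. The winner of every remaining position is unchanged.
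\end{proof}

Choosing one witness for each diamond, recursively, gives only a factorial bound. We do better by choosing an irredundant set of witnesses.

\begin{lemma}[Few clusters]\label{few}
Let $C$ be a cluster of a finite model, equipped with its coherent tiles, and let $j:=|\inp(C)|$.
\begin{enumerate}
\item There are clusters $D_1,\dots,D_k>C$, with $0\leq k\leq j$, such that $\inp(C)=\bigcup_i\out(D_i)$ and $|\inp(D_i)|\leq j-k$ for all $i$.
\item There is a set $\K$ of at most $2^j$ clusters, with least element $C$, whose tiles are coherent on the subframe $\bigcup\K$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $\Diamond\psi\in\inp(C)$, take a cluster $D>C$ that is maximal among those meeting $\sv\psi$. Then $\Diamond\psi\in\out(D)\setminus\inp(D)$, and $\out(D)\subseteq\inp(C)$. Among these clusters, choose a minimal family $D_1,\dots,D_k$ whose outputs cover $\inp(C)$. Each of these outputs has an element that belongs to none of the others. So $k\leq j$ and
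\[|\inp(D_i)|<|\out(D_i)|\leq j-(k-1),\]
which proves 1).

For 2), use induction on $j$. If $j=0$, take $\K=\{C\}$. Otherwise, let $\K$ consist of $C$ and the members of the sets obtained for $D_1,\dots,D_k$. Then
\[|\K|\leq1+k\,2^{j-k}\leq1+2^{j-1}\leq2^j.\]
The input of each member is covered by the outputs of the members above it. It also contains these outputs, by coherence in the original model.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, concluded]
Let $\f$ be consistent. By Section \ref{secFMP}, it holds at a point $w$ of a model on a finite $\Lambda$-frame. The submodel in Lemma \ref{thin} is cofinal, so we may assume that all clusters have at most $4m+1$ points. Let $\K$ be given by Lemma \ref{few} for the cluster of $w$.

Call a final cluster \emph{extra} if it is reached by $w$ and is not in $\K$. The clusters in $\K$ together with the extra ones form a cofinal subframe, hence a $\Lambda$-frame. Their tiles are still coherent.

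Call two extra clusters equivalent if they are isomorphic \emph{as frames} and have the same output. Choose a representative of each class, and identify the other members with it along isomorphisms. Since these clusters are final, the quotient map is a p-morphism. So the quotient is a $\Lambda$-frame.

Let the representatives and the members of $\K$ keep their own tiles. The quotient map need not respect valuations. However, the same outputs occur above each cluster as before, so the tiles remain coherent. By Gluing, $\f$ holds at $w$.

There are fewer than $(4m+2)^2$ isomorphism types of clusters with at most $4m+1$ points, and at most $2^m$ outputs. As $|\K|\leq2^m$, the quotient has at most $(4m+2)^2\,2^m$ clusters, each with at most $4m+1$ points.
\end{proof}

\noindent\textbf{The lower bound} We now exhibit a logic in which almost $2^m$ extra clusters are unavoidable.

\begin{proof}[Proof of Theorem \ref{optimal}]
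For $k\geq1$, define a strict partial order $F_k$ as follows. Start with the full binary tree of height $k$. For each set $I$ of exactly half of its leaves, add a dead end $e_I$ seen by the leaves in $I$ and their ancestors. Let $\Lambda$ be the modal logic of all cofinal subframes of the frames $F_k$. It is a cofinal subframe logic.

Put $N:=2^k$. Take variables $t_0,\dots,t_k$ and $a_1,\dots,a_k$, and a variable $p_j$ for each $j\in\{0,1\}^k$. Write $\overline a=j$ for the conjunction of literals giving the $a_i$ the values in $j$. Let $\beta$ be a Boolean formula saying that at least $N/2$ of the $p_j$ hold. Put $\f_k:=t_0\wedge\rb\chi$, where $\chi$ is the conjunction, over $1\leq i\leq k$ and all $j$, of
\begin{gather*}
t_{i-1}\Rightarrow\Diamond(t_i\wedge\rb(t_k\Rightarrow a_i)),\\
t_{i-1}\Rightarrow\Diamond(t_i\wedge\rb(t_k\Rightarrow\neg a_i)),\\
(t_k\wedge\overline a=j)\Rightarrow(\Diamond\top\wedge\neg\Diamond p_j),\qquad\Diamond\top\vee\beta.
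\end{gather*}
This formula has $m=N+4k+2$ modal subformulas. To satisfy it at the root of $F_k$, make $t_i$ true at level $i$ of the tree, make $\overline a=j$ true at leaf $j$, and make $p_j$ true exactly at those $e_I$ with $j\notin I$.

Suppose that $\f_k$ holds at a point $r$ of a finite $\Lambda$-frame $G$, which we may take to be generated by $r$. By Lemma \ref{jankov}, there is a p-morphism $\pi$ from a cofinal subframe $S$ of some $F_l$ onto $G$.

For each $j$, a path of length $k$ leads from $r$ to a point satisfying $t_k$ and $\overline a=j$. Lift it to a path in $S$, ending at $u_j$. The points $u_j$ are distinct and have successors. So they are tree nodes of level at least $k$, and $l\geq k$. If $e_I$ lies above $u_j$, then $e_I\in S$ by cofinality, and $\pi(e_I)$ is a dead end satisfying $\beta\wedge\neg p_j$.

If $l>k$, then $N$ is at most half the number of leaves, so some $e_I$ lies above all the $u_j$. Its image satisfies no $p_j$, contradicting $\beta$. Hence $l=k$, and the $u_j$ are exactly the leaves. By $\beta$, the point $\pi(e_I)$ then satisfies $p_j$ iff $u_j\notin I$. So these points are pairwise distinct, and
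\[|G|\geq\binom N{N/2}\geq\frac{2^N}{N+1}=\frac{2^m}{4N^4(N+1)}\geq\frac{2^m}{4m^5}.\qedhere\]
\end{proof}

Keeping only the first two families of conjuncts gives a familiar formula of length $O(k)$ that forces $2^k$ points in any frame. So for finite topological spaces, the worst-case size of a smallest model of a formula of length $n$ is $2^{\Theta(n)}$.

\begin{proof}[Proof of Theorem \ref{complexity}]
1) The modal logics of the two classes are $\mathsf{wK4}$ and $\mathsf{wK4T_0}$. The frames of the latter are those with at most one irreflexive point in each cluster \cite{Esakia,BEG}. Both logics lie between $\mathsf K$ and $\mathsf{S4}$, and all such logics are PSPACE-hard \cite{Ladner}. For the upper bound, by Theorem \ref{main} it suffices to decide satisfiability on their finite frames.

Consider only tiles on at most $4m+1$ points, with at most one irreflexive point in the $T_0$ case. Their standard values can be computed in polynomial space by fixed point iteration. Guess a tile $\tau$ with $\sv\f^\tau\neq\varnothing$, and \emph{check} it as follows. Guess at most $m$ tiles whose outputs have union $\inp(\tau)$ and whose inputs are proper subsets of $\inp(\tau)$, and check each of them recursively. The recursion has depth at most $m+1$, so it uses polynomial space.

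If $\f$ is satisfiable, some run succeeds by Lemmas \ref{thin} and \ref{few}. Conversely, a successful run is a finite tree of tiles. Letting each cluster see those of its descendants gives a frame of the required kind with coherent tiles. By Gluing, it satisfies $\f$. Savitch's theorem removes the nondeterminism.

2) Let $\Lambda=\mathsf{wK4}+\alpha$, where $\alpha$ has $k$ modal subformulas. Guess a model as constructed in the proof of Theorem \ref{main}, with clusters of at most $4m+1$ points, and evaluate $\f$ tile by tile. It remains to test in exponential time that its frame $G$ validates $\alpha$.

We now use tiles for the formula $\neg\alpha$. We claim that $G$ refutes $\alpha$ iff there is a set $\K$ of at most $2^k$ clusters, with a least element $C_0$ and carrying tiles, such that:
\begin{itemize}
\item the tiles are coherent on $\bigcup\K$, and $\neg\alpha$ has a nonempty value in the tile on $C_0$;
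\item each final cluster $D>C_0$ of $G$ outside $\K$ admits a tile with empty input whose output is contained in $\inp(C)$ for all $C\in\K$ with $C<D$.
\end{itemize}
A refuting valuation yields such data by Lemma \ref{few}. Conversely, such data give coherent tiles on a cofinal subframe, which refutes $\alpha$ by Gluing. Then $G$ is not a $\Lambda$-frame.

Since $\alpha$ is fixed, there are $2^{O(m)}$ choices of $\K$ with its tiles. The second condition can be tested for each $D$ separately in time $2^{O(m)}$.
\end{proof}

\section{Completeness for connected spaces}\label{secConn}

Call a general frame \emph{$\forall$-closed} if it is closed for the language with $\forall$, where $\|\forall\psi\|_a$ is $X$ if $\|\psi\|_a=X$, and is empty otherwise. Locality fails for this language, although its case $U=X$, monotonicity, survives with the same proof. We therefore begin by moving $\forall$ out of recursions. Call a formula \emph{separated} if no occurrence of a subformula $\forall\psi$ has a free variable that is bound outside it.

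\begin{lemma}\label{separate}
Every formula is equivalent, over all $\forall$-closed general frames, to a separated one.
\end{lemma}

\begin{proof}
We use induction on formulas, ensuring also that no free variable acquires a new polarity. The only nontrivial case is $\nu y.\theta$ with $\theta$ separated. Here we use a second induction, on the number of outermost occurrences of subformulas $\forall\psi$ in $\theta$ that have $y$ free. If there are none, $\nu y.\theta$ is separated.

Otherwise, choose one. Up to a double negation, $\theta$ is $\theta'(y,\varepsilon(y))$, where $\varepsilon$ is $\forall\psi$ or $\neg\forall\psi$, the formula $\varepsilon$ is positive in $y$, and $\theta'(y,q)$ is positive in $y$ and in a fresh variable $q$. Put $\rho(q):=\nu y.\theta'(y,q)$. We claim that
\[\nu y.\theta\quad\text{is equivalent to}\quad\rho(\varepsilon(\rho(\top))).\]
Let $B$, $B_0$ and $B_1$ be the values of $\nu y.\theta$, $\rho(\bot)$ and $\rho(\top)$. By monotonicity, $B_0\subseteq B\subseteq B_1$. If $\varepsilon(B_1)$ is true, then $B_1$ is a fixed point of $\theta$, so $B=B_1$. If it is false, so is $\varepsilon(B)$. Then $B$ is a fixed point of $\theta'(y,\bot)$, so $B=B_0$. This proves the claim.

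By the second induction, $\rho$ has a separated equivalent. Separated formulas are closed under substitution. The substitutions above are at positive positions, so they preserve polarities.
\end{proof}

\begin{lemma}\label{canonicalU}
Every $\muL.\mathsf U$-consistent formula has a nonempty value on a $\forall$-closed general frame validating $\Lambda$. For $\muL.\mathsf{UC}$, this general frame can be taken to be connected.
\end{lemma}

\begin{proof}
Form the canonical general frame as in Lemma \ref{canonical}, interpreting $\forall$ by its canonical relation $\sim$. This is an equivalence relation containing $\rel$. The proof of Lemma \ref{canonical} is unchanged, and so is that of Locality when $U$ is a union of $\sim$-classes.

Let $X_0$ be the $\sim$-class of a theory containing the given formula. Any admissible $W\supseteq X_0$ contains an admissible union of classes that contains $X_0$, namely $\forall W$. By Locality, the trace of $\|\theta\|_a$ on $X_0$ therefore depends only on the traces of the sets $a(x)$.

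Suppose that $B$ is admissible and $B\cap X_0\subseteq\|\theta\|_{a[y:=B]}$. Then the same inclusion holds with some admissible union of classes $U\supseteq X_0$ in place of $X_0$. Locality gives $B\cap U\subseteq\|\theta\|_{a[y:=B\cap U]}$, so $B\cap X_0\subseteq\|\nu y.\theta\|_a$.

Thus $X_0$, with the traces of admissible sets, is $\forall$-closed, and its values are the traces of the original ones. In particular it validates $\Lambda$. If $\mathsf C$ is an axiom, it validates $\mathsf C$ and so is connected.
\end{proof}

\begin{proof}[Proof of Theorem \ref{connected}]
Soundness is routine. Given a consistent formula, take the general frame and valuation from Lemma \ref{canonicalU}, and let $\f$ be a separated equivalent from Lemma \ref{separate}.

Replace the $\forall$-subformulas of $\f$ by their truth values $\top$ or $\bot$, starting with the innermost ones. Let $\forall\psi_1,\dots,\forall\psi_k$ be the formulas replaced in this process, and let $\psi_0$ be the end result. All the $\psi_i$ belong to $\Lang_\mu$. Apply Proposition \ref{fmp} to a clean version of $\psi_0\wedge\neg\psi_1\wedge\dots\wedge\neg\psi_k$.

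In the resulting finite model, $\psi_0$ is satisfied and each $\forall\psi_i$ has its former truth value. So the same replacements are correct there, and $\f$ is satisfied. The frame of this model validates $\Lambda$, and it is connected in the case of $\muL.\mathsf{UC}$.

For the last assertion, double the reflexive points of a finite connected frame, as in Section \ref{secSpaces}. The result is a finite connected topological space. Its projection is a surjective d-morphism, so it preserves the truth of separated formulas, and hence of all formulas.
\end{proof}

\section{Conclusion and comparison with other work}\label{secConc}

Of the two hypotheses in the completeness theorem of \cite{BBF}, canonicity can be removed, while the cofinal subframe hypothesis cannot simply be dropped. For cofinal subframe logics, the uniform bound on model size is $2^m$ up to polynomial factors. Since the lower bound uses only basic formulas, fixed points cost at most a polynomial factor in this worst case.

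Several ingredients have clear predecessors. That a basic formula refuted on a $\mathsf{wK4}$-algebra is refuted on a finite subalgebra of a relativization is the main result of \cite{BGJ}, building on \cite{Fine85,Zak}. Proposition \ref{chart} is a variant of that result, whose condition (C2) is what lets fixed points through. The device in Lemma \ref{localtruth} of combining a candidate fixed point inside a cluster with the actual one above it comes from the Functional Truth Lemma of \cite{BBF}.

On finite models, Fern\'andez-Duque and Papafilippou \cite{FP} showed that truth in a cluster is determined by the cluster and by the formulas realized above it. They used this to translate the $\mu$-calculus into a tangle language. Tiles are also close to the conditional satisfiability used by Shapirovsky \cite{Shap}, who obtained PSPACE bounds for the basic language, including for $\mathsf{wK4}$. Theorem \ref{complexity} extends that bound to fixed points, and the bound of \cite{Aceto} to frames that are not transitive.

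The connectedness results of \cite{Sheh} concern the basic language over $\mathsf{S4}$, and those of \cite{GH} concern the tangled derivative over transitive frames. They do not yield Theorem \ref{connected}, since on arbitrary spaces that operator is weaker than the $\mu$-calculus \cite[Sec.~IV]{BBF}.

Two questions are not settled here. We have not estimated the size of the models in Theorem \ref{connected}. Also, $\Lambda_\dagger$ is given by infinitely many axioms, and our incompleteness proof uses this. We do not know whether Theorem \ref{incomplete} holds for a finitely axiomatizable logic.

\end{document}
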